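\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\var}{\operatorname{var}}

\title{The factors generated by KMS states for the Bernoulli shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\Sigma,\tau)$ be the two-sided Bernoulli shift, or any mixing shift of finite type, and let $F$ be a potential with summable variations whose periodic sums take both signs. For the associated flow on $C(\Sigma)\rtimes_\tau\bbz$ and every $\beta\neq0$, we determine all the factors generated by extremal $\beta$-KMS states. Unless the periodic sums lie in a cyclic group, every infinite dimensional injective factor with separable predual occurs. This settles Sundar's questions about the types $III_0$ and $III_\lambda$. We also determine, up to isomorphism, all the nonsingular transformations given by non-atomic, ergodic conformal measures. Finally, we construct potentials with variations $O((\log n)^3/n)$ for which every extremal KMS state with $\beta\ne0$ is of type $I_\infty$.
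\end{abstract}

\maketitle

\noindent{\bf AMS Classification No.:} Primary 46L30; Secondary 37A40, 37A55.\\
{\bf Keywords:} Bernoulli shift, KMS states, conformal measures, injective factors.

\section{Introduction}

An extremal KMS state generates a factor in its GNS representation, and one would like to know which factors a given flow produces. For the one-sided shift and a positive potential that depends on one coordinate, the flow lives on a Cuntz algebra. It has a single KMS state (\cite{Evans}), and this state is of type $III$ (\cite{Izumi}). The two-sided shift has far more KMS states, and the purpose of this paper is to list their factors.

Let $\Sigma$ be a two-sided, mixing shift of finite type with more than one point, and let $\tau$ be the left shift. A continuous potential $F:\Sigma\to\bbr$ defines a flow $\sigma$ on $C(\Sigma)\rtimes_\tau\bbz$ which fixes $C(\Sigma)$ and acts on the canonical unitary by $\sigma_t(U)=Ue^{itF}$. Christensen and Thomsen (\cite{CT}) studied such flows for general homeomorphisms. The $\beta$-KMS states are governed by the probability measures $m$ that are \emph{$e^{-\beta F}$-conformal}, meaning that
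\[
\frac{d(m\circ\tau)}{dm}=e^{-\beta F}.
\]

The basic example is $\Omega:=\{0,1\}^{\bbz}$ with the potential
\[
\chi(x):=\begin{cases}1&\text{if }x_0=0,\\ -\theta&\text{if }x_0=1,\end{cases}
\]
where $\theta>0$. Up to the relabelling $k\mapsto-k-1$ of the coordinates, this is the setting of \cite{SAS} and \cite{Sundar}. Arjunan, Sruthymurali and Sundar (\cite{SAS}) found extremal states of types $I$, $II_1$ and $III$, the last being $III_1$ when $\theta$ is irrational. Sundar (\cite{Sundar}) then asked whether the types $II_\infty$ and $III_0$ occur, and which types $III_\lambda$ do. His main theorem gives a state of type $II_\infty$ for each $\beta\neq0$, and he also found the possible $\lambda\in(0,1)$ for rational $\theta$. Type $III_0$ was left open for every $\theta$, as were the types $III_\lambda$, $0<\lambda<1$, for irrational $\theta$.

We determine the factors up to isomorphism, and we do so for a large class of potentials. Write $S_nF:=\sum_{0\le k<n}F\circ\tau^k$, and for $r\geq0$ put
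\[
V(r):=\sup\{|S_nF(x)-S_nF(y)|:\ n\geq1,\ x_k=y_k\text{ for }-r\leq k<n+r\}.
\]
We call $F$ a \emph{Walters potential} if $V(r)\to0$ as $r\to\infty$. This holds when the variations $\var_nF:=\sup\{|F(x)-F(y)|:x_k=y_k\text{ for }|k|\le n\}$ are summable, and in particular when $F$ is H\"older. The \emph{periodic sums} of $F$ are the numbers $S_nF(x)$ with $n\geq1$ and $\tau^nx=x$. We say that $F$ is \emph{indefinite} if it has a positive and a negative periodic sum. Let $\Gamma_F$ be the closed subgroup of $\bbr$ generated by the periodic sums, and let $\mathsf T(\cM)$ denote Connes' $T$-invariant of a factor $\cM$.

\begin{thm}\label{main}
Let $F$ be a Walters potential on $\Sigma$, and let $\beta\neq0$.
\begin{enumerate}
\item[(1)] Suppose $F$ is indefinite. An infinite dimensional factor $\cM$ is generated by an extremal $\beta$-KMS state if and only if it is injective, it has separable predual, and either $\Gamma_F=\bbr$, or $\Gamma_F=\gamma\bbz$ and $\frac{2\pi}{\beta\gamma}\in\mathsf T(\cM)$. Each such factor that is not of type $I$ is generated by a continuum of extremal $\beta$-KMS states.
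\item[(2)] If $F$ is not indefinite, every extremal $\beta$-KMS state generates a finite factor.
\end{enumerate}
In particular, type $II_\infty$ occurs exactly when $F$ is indefinite.
\end{thm}

For $\chi$, the complete list is as follows.

\begin{crlre}\label{chi}
Let $\beta\neq0$. The factors generated by the extremal $\beta$-KMS states for $\chi$ are precisely the following injective factors with separable predual.
\begin{enumerate}
\item[(1)] If $\theta$ is irrational: all the infinite dimensional ones.
\item[(2)] If $\theta=p/q$ in lowest terms: those of type $I_n$ with $p+q$ dividing $n$; those of types $I_\infty$, $II_1$ and $II_\infty$; those of type $III_\lambda$ with $\lambda=e^{-|\beta|k/q}$, $k=1,2,\ldots$; and those of type $III_0$ whose flow of weights has the eigenvalue $2\pi q/\beta$.
\end{enumerate}
Thus, type $III_0$ occurs for every $\theta$.
\end{crlre}

We deduce Thm.~\ref{main} from a description of the conformal measures themselves. By a \emph{system} $(X,\mu,T)$ we mean an invertible, ergodic, nonsingular transformation of a non-atomic standard probability space. An isomorphism of systems is required to intertwine the transformations and to preserve the measure class. Put
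\[
\rho_\mu:=-\log\frac{d(\mu\circ T)}{d\mu}.
\]
Two functions on $X$ are \emph{cohomologous} if they differ by $g\circ T-g$ for some measurable $g:X\to\bbr$.

Let $F$ be indefinite, and let $G_F$ be the closed subgroup of $\bbz\times\bbr$ generated by the pairs $(n,S_nF(x))$ with $\tau^nx=x$. It projects onto $\bbz$ because $\Sigma$ is mixing, and it meets $\{0\}\times\bbr$ non-trivially because $F$ is indefinite. Hence, for some $a\in\bbr$,
\[
G_F=\{(n,t):t\in na+D\},\qquad\text{where $D=\bbr$, or $D=d\bbz$ with $d>0$.}
\]
The group $\Gamma_F$ is the closure of $\bbz a+D$. Set $h_F:=\inf_{t\in\bbr}P(tF)$, where $P$ is the topological pressure. For $F=\chi$, we have $a=1$, $d=1+\theta$ and $h_\chi=\log(1+\theta)-\frac{\theta}{1+\theta}\log\theta$.

\begin{thm}\label{systems}
Let $F$ be an indefinite Walters potential on $\Sigma$, and let $\beta\neq0$. A system $(X,\mu,T)$ is isomorphic to $(\Sigma,m,\tau)$ for some $e^{-\beta F}$-conformal probability measure $m$ if and only if both of the following hold.
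\begin{enumerate}
\item[(C1)] The function $\beta^{-1}\rho_\mu$ is cohomologous to a function with values in $a+D$.
\item[(C2)] If $T$ preserves a probability measure $\nu$ equivalent to $\mu$, then $h_\nu(T)<h_F$.
\end{enumerate}
When they hold, there is a continuum of such measures $m$.
\end{thm}

If $D=\bbr$, then (C1) is empty, so every system of type $II_\infty$ or $III$ occurs.

One might hope that continuity of $F$ is enough. It is not, even for the existence of a single state of type $II$ or $III$.

\begin{thm}\label{counter}
The potentials $F$ with the following two properties are dense in $C(\Omega,\bbr)$.
\begin{enumerate}
\item[(1)] $\var_nF=O((\log n)^3/n)$.
\item[(2)] For every $\beta\neq0$, every extremal $\beta$-KMS state is of type $I_\infty$.
\end{enumerate}
Those with $\|F-\chi\|<\min(1,\theta)$ are indefinite and have $\beta$-KMS states for all $\beta$.
\end{thm}

So the conclusions of Thm.~\ref{main} and Thm.~\ref{systems} hold under the hypothesis $\var_nF=O(n^{-\alpha})$ when $\alpha>1$, and can fail for every $\alpha<1$. We do not treat the endpoint $\alpha=1$.

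When the Radon--Nikodym derivative is not prescribed, the abundance of ergodic quasi-invariant measures is classical (see \cite{KriegerBorel}). Thm.~\ref{systems} is a version of the generator theorems of Krieger (\cite{KriegerGen}) and Krengel (\cite{Krengel}) in which the derivative is prescribed, and both are used in its proof. The nearest relatives that we know concern measure preserving flows. They are Rudolph's two-valued step coding (\cite{Rudolph}) and the theorem of Quas and Soo (\cite{QS}) that weakly mixing H\"older suspensions over shifts of finite type are universal. The idea of solving a cohomological equation by ever rarer corrections comes from that line of work. Here the cocycle changes sign, there is usually no invariant measure, and the solution must have an integrable exponential. Concerning Thm.~\ref{counter}, potentials that admit states of type $I_\infty$ were constructed in \cite{CT}; our task is to exclude all other states.

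Our proofs are ergodic theoretic and do not use the isometric representations of \cite{Sundar}. In Section 2, we normalise the potential and show that (C1) and (C2) are necessary. In Section 3, we construct words of prescribed length that bring a Birkhoff sum close to a prescribed value. These are used in Section 4 to prove Thm.~\ref{systems}. Section 5 passes from systems to factors, and Section 6 proves Thm.~\ref{counter}.

\textit{Convention:} We assume, as we may, that $\Sigma$ is defined by a primitive $0$-$1$ matrix, and we fix $n_0$ such that any two admissible words can be joined by inserting exactly $n_0$ symbols. We write $V_0:=V(0)$, which is finite for a Walters potential. The notation $S_n$ is used for every transformation, and $S_{-n}f:=-S_nf\circ T^{-n}$. Systems are conservative and aperiodic, and we discard invariant null sets without comment.

\section{A reduction}

The following facts hold for every continuous $F$ and every $\beta\neq0$. See Sections 3 and 4 of \cite{CT}, as well as \cite{Neshveyev} and the summary in Section 2 of \cite{Sundar}.
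\begin{enumerate}
\item[(K1)] An extremal $\beta$-KMS state restricts on $C(\Sigma)$ to an ergodic, $e^{-\beta F}$-conformal probability measure $m$, and every such measure arises in this way.
\item[(K2)] If $m$ is carried by an orbit with $n<\infty$ points, the state generates $M_n(\bbc)$. A finite orbit carries a conformal measure exactly when the sum of $F$ over it is zero.
\item[(K3)] Otherwise, the state is determined by $m$ and generates $L^\infty(\Sigma,m)\rtimes\bbz$. This factor is of type $I_\infty$ exactly when $m$ is atomic.
\end{enumerate}

Replacing $F$ by $\beta F$ multiplies $a$, $D$ and $\Gamma_F$ by $\beta$ and leaves $h_F$ unchanged. \emph{Until Thm.~\ref{main} and Thm.~\ref{systems} are proved, we therefore take $\beta=1$}, we assume that $F$ is a Walters potential, and ``conformal'' means $e^{-F}$-conformal. We shall often use the following rule, which is valid for $\sigma$-finite measures:
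\begin{equation}\label{change}
d\mu'=e^{-g}d\mu\quad\Longrightarrow\quad\rho_{\mu'}=\rho_\mu+g\circ T-g.
\end{equation}

\begin{ppsn}\label{definite}
If $F$ is not indefinite, every conformal probability measure $m$ is equivalent to a finite invariant measure.
\end{ppsn}
\textit{Proof.} Suppose all periodic sums are non-negative. Every word of length $n$ occurs in a point of period $n+n_0$, so $S_nF\geq-V_0-n_0\|F\|$. Hence $g:=\inf_{n\geq0}S_nF$ is bounded, and $g\leq F+g\circ\tau$. The finite measure $m':=e^{-g}m$ thus has $\rho_{m'}\geq0$. Since $\int e^{-\rho_{m'}}dm'=m'(\Sigma)$, we get $\rho_{m'}=0$ a.e. If all periodic sums are non-positive, use the supremum instead. \hfill$\Box$

From now until Section 6, $F$ is indefinite. The next lemma combines the classical arguments of Liv\v{s}ic and Sinai; see \cite{Bousch} for the Walters class.

\begin{lmma}\label{normal}
There is a continuous $b:\Sigma\to\bbr$ such that $F+b\circ\tau-b$ takes values in $a+D$ and depends only on the coordinates $x_k$ with $k\leq0$.
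\end{lmma}
\textit{Proof.} Composing a function with $\tau^{-1}$ changes it by a continuous coboundary. So it suffices to obtain dependence on the coordinates $k\le k_0$ for some $k_0$.

Let $D=d\bbz$. Take $x$ with a dense orbit, and set $b(\tau^nx):=na-S_nF(x)\in\bbr/D$. Suppose that $\tau^nx$ and $\tau^{n+k}x$ agree on $[-r,r]$, where $k\ge1$. Then $\tau^nx$ agrees on $[-r,k+r]$ with a point $y$ fixed by $\tau^k$, and $S_kF(y)\in ka+D$. So $b(\tau^nx)$ and $b(\tau^{n+k}x)$ are within $V(r)$ of each other. Thus $b$ extends continuously to $\Sigma$. As $\Sigma$ is totally disconnected, $b$ lifts to a continuous real function. Now $F+b\circ\tau-b$ takes values in the discrete set $a+D$, and so it is locally constant.

Let $D=\bbr$. Fix an admissible future for each symbol. Let $x^*$ agree with $x$ in the coordinates $k\leq0$ and continue with the future fixed for $x_0$. The series
\[
b(x):=\sum_{n\geq1}\big(F(\tau^{-n}x^*)-F(\tau^{-n}x)\big)
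\]
converges uniformly because $V(r)\to0$. Moreover,
\[
F(x)+b(\tau x)-b(x)=\lim_{N\to\infty}\Big(\sum_{n=1}^{N+1}F(\tau^{-n}((\tau x)^*))-\sum_{n=1}^{N}F(\tau^{-n}x^*)\Big),
\]
which depends only on the coordinates $k\leq1$. \hfill$\Box$

Adding a continuous coboundary preserves the Walters condition, the periodic sums and the pressures $P(tF)$. By Eq.~\ref{change}, it also preserves the measure classes of the conformal probability measures. \emph{So we assume that $F$ takes values in $a+D$ and depends only on the coordinates $k\leq0$.} In particular, $\rho_m=F$ takes values in $a+D$ for every conformal $m$, which shows that (C1) is necessary.

For (C2), we use Bowen's theorem (\cite{Bowen}; see also Section 20.3 of \cite{KH}). A Walters potential $H$ on $\Sigma$ has a unique equilibrium state. This measure is ergodic, and it has the Gibbs property: the measure of the cylinder $[x_0\cdots x_{n-1}]$ lies between two fixed positive multiples of $\exp(S_nH(x)-nP(H))$.

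As $F$ is indefinite, $P(tF)\to\infty$ when $|t|\to\infty$. So the infimum $h_F$ is attained at some $t_0$. Let $\nu_0$ be the equilibrium state of $t_0F$. By its uniqueness, $t\mapsto P(tF)$ is differentiable at $t_0$ with derivative $\int Fd\nu_0$. Therefore
\begin{equation}\label{nu0}
\int F\,d\nu_0=0\qquad\text{and}\qquad h_{\nu_0}(\tau)=h_F.
\end{equation}
Also $h_F>0$. Indeed, a suitable convex combination of the measure of maximal entropy and a periodic measure has positive entropy and gives $F$ integral zero, and its entropy is a lower bound for every $P(tF)$.

\begin{ppsn}\label{entropy}
If an ergodic invariant probability measure $\nu$ is equivalent to a conformal measure, then $h_\nu(\tau)<h_F$.
\end{ppsn}
\textit{Proof.} By Eq.~\ref{change}, $F=g\circ\tau-g$ holds $\nu$-a.e.\ for some measurable $g$. So $S_nF/n\to0$ in measure, and $\int Fd\nu=0$. It follows that $h_\nu(\tau)\leq P(t_0F)=h_F$, with equality only if $\nu=\nu_0$. Suppose that $\nu=\nu_0$.

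The Gibbs property gives $c>0$ such that
\[
\nu(E_1\cap E_2\cap E_3)\geq c\,\nu(E_1)\nu(E_2)\nu(E_3)
\]
whenever $E_1,E_2,E_3$ depend on three successive finite intervals of coordinates separated by gaps of length $n_0$. Choose $K$ with $\nu(|g|>K)\leq\frac14$. Then $\nu(|S_nF|\leq2K)\geq\frac12$ for every $n$.

Let $K'>0$ be arbitrary. Repeating a periodic word with a positive sum, we find a non-empty cylinder $E_2$ on some interval $[0,k)$ on which
\[
S_kF\geq2K'+4K+2V_0+2n_0\|F\|.
\]
For $n\geq1$, let $E_1$ be the union of those cylinders on $[-n_0-n,-n_0)$ throughout which the sum of $F$ over this interval is at least $-2K-V_0$. Define $E_3$ in the same way for the interval $[k+n_0,k+n_0+n)$. Both sets have measure at least $\frac12$. For almost every $x\in E_1\cap E_2\cap E_3$,
\[
g(\tau^{k+n_0+n}x)-g(\tau^{-n_0-n}x)\geq2K'.
\]
With $Z:=\{|g|\geq K'\}$, we obtain
\[
\nu(E_2\cap\tau^{-(k+n_0+n)}Z)+\nu(E_2\cap\tau^{n_0+n}Z)\geq\tfrac c4\,\nu(E_2)>0.
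\]
Averaging over $n$ and using ergodicity gives $\nu(|g|\geq K')\geq c/8$. This is false for large $K'$. \hfill$\Box$

\section{An interpolation}

Since $F$ depends only on the past, we have
\begin{equation}\label{past}
|S_nF(x)-S_nF(y)|\leq V(r)\qquad\text{if $x_k=y_k$ for $-r\leq k<n$.}
\end{equation}
For a non-empty word $z$, let $z^\infty$ be the periodic sequence made of copies of $z$, one of which starts at coordinate $0$. Call $z$ a \emph{cycle} if $z^\infty\in\Sigma$, and in that case set
\[
s(z):=S_{|z|}F(z^\infty),\qquad e(z):=(|z|,s(z))\in G_F.
\]
Neither quantity changes when $z$ is permuted cyclically.

Suppose $z$ and $z'$ are cycles such that $z^\infty$ and $z'^\infty$ carry the same word $\xi$ on $[-r,0)$, where $r\geq1$. Then $zz'$ is a cycle. Both $\xi z$ and $\xi z'$ end with $\xi$, so each of the copies of $z$ and $z'$ that make up $(zz')^\infty$ is preceded by $\xi$. By Eq.~\ref{past},
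\begin{equation}\label{additive}
|s(zz')-s(z)-s(z')|\leq2V(r).
\end{equation}

Fix a symbol, and call a cycle a \emph{loop} if it begins with this symbol. Loops can be concatenated freely. For every cycle $z$, there are words $c,c'$ such that $cz^kc'$ is a loop for all $k\geq1$, and $s(cz^kc')=ks(z)+O(1)$. Hence there are loops $u$ and $v$ with
\[
s(u)>0>s(v).
\]
Passing to powers, we arrange that they have the same length $\ell$, which is at least $2$. We keep $u$ and $v$ fixed. They are not cyclic permutations of each other, so $u$ does not occur in $v^\infty$ and $v$ does not occur in $u^\infty$. The group $\Lambda:=\bbz e(u)+\bbz e(v)$ is a lattice in $\bbr^2$, so $G_F/\Lambda$ is compact.

\begin{lmma}\label{dense}
For every $r\geq1$, the elements $e(w)$, where $w$ is a loop that ends with $u^r$, have dense image in $G_F/\Lambda$.
\end{lmma}
\textit{Proof.} Let $K_r$ be the closure of this image, and let $K:=\bigcap_rK_r$. This is a decreasing intersection of non-empty compact sets. If $w$ and $w'$ end with $u^r$, then so does $ww'$, and Eq.~\ref{additive} applies to them. Hence $K+K\subset K$. A non-empty closed subsemigroup of a compact group is a subgroup, so $K$ is a group.

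Let $z$ be a cycle, and consider the loops $w_k:=cz^kc'u^k$ and $w_k':=cz^{k+1}c'u^k$. Eq.~\ref{additive}, applied to the cycles $c'u^kcz^k$ and $z$, shows that $e(w_k')-e(w_k)\to e(z)$. All cluster points of $e(w_k)$ and of $e(w'_k)$ in $G_F/\Lambda$ lie in $K$. So the image of $e(z)$ lies in $K$. The elements $e(z)$ generate a dense subgroup of $G_F$, and therefore $K=G_F/\Lambda$. \hfill$\Box$

Set
\[
\delta:=\frac{\min(s(u),-s(v))}{2\ell},\qquad\kappa:=\frac{\delta}{2(s(u)-s(v))}\in(0,1).
\]

\begin{dfn}
A filler of length $L$ is a loop of length $L$ of the form $Q=u^pwv^qu$, where $p,q\geq\kappa L$, and $w$ is a loop with $|w|\leq\sqrt L$.
\end{dfn}

\begin{ppsn}\label{fill}
For every $\varepsilon>0$, there is $L(\varepsilon)$ with the following property. Let $L\geq L(\varepsilon)$ be an integer, let $z$ be a loop, and let $t\in(|z|+L)a+D$ satisfy $|t-s(z)|\leq\delta L$. Then $|s(zQ)-t|\leq\varepsilon$ for some filler $Q$ of length $L$.
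\end{ppsn}
\textit{Proof.} Choose an integer $r\ge1$ with $6V(r)\leq\varepsilon/2$. By Lemma \ref{dense} and compactness, there is a finite set $\mathcal K$ of loops ending with $u^r$ such that
\[
G_F\subset e(\mathcal K)+\Lambda+\big(\{0\}\times(-\varepsilon/2,\varepsilon/2)\big).
\]
Put $z_0:=uzu^rv^r$. As $(|z|+L,t)-e(z_0)\in G_F$, there are $w\in\mathcal K$ and $p,q\in\bbz$ such that $L=(p+q+1)\ell+|w|$ and
\begin{equation}\label{target}
|t-s(z_0)-s(w)-(p-r)s(u)-(q-r)s(v)|<\varepsilon/2.
\end{equation}
Also $|s(z_0)-s(z)|\leq V_0+(2r+1)\ell\|F\|$. So, with error terms bounded independently of $z$, $t$ and $L$,
\[
p+q=L/\ell+O(1),\qquad p\,s(u)+q\,s(v)=t-s(z)+O(1).
\]
Solving these equations gives
\begin{align*}
(s(u)-s(v))\,p&=-s(v)L/\ell+(t-s(z))+O(1),\\
(s(u)-s(v))\,q&=s(u)L/\ell-(t-s(z))+O(1).
\end{align*}
Both right-hand sides are at least $\delta L-O(1)$, so $p,q\geq2\kappa L-O(1)$. For large $L$, it follows that $p,q>r$ and that $Q:=u^pwv^qu$ is a filler of length $L$.

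Let $z_1:=v^quzu^r$. Then $zQ$ is a cyclic permutation of $z_1u^{p-r}w$, and $z_1$ is a cyclic permutation of $z_0v^{q-r}$. Apply Eq.~\ref{additive} to the pairs $(z_1u^{p-r},w)$, $(z_1,u^{p-r})$ and $(z_0,v^{q-r})$. This gives
\[
|s(zQ)-s(z_0)-s(w)-(p-r)s(u)-(q-r)s(v)|\leq6V(r),
\]
and the result follows from Eq.~\ref{target}. \hfill$\Box$

Fillers will control the Birkhoff sums. The words supplied by the next lemma will store the system.

\begin{lmma}\label{letters}
Let $0<h<h_F$ and $\varepsilon>0$. There are $n\geq\ell$ and a set $\mathcal A$ of at least $e^{nh}$ loops of length $n$ such that
\begin{enumerate}
\item[(1)] no element of $\mathcal A$ occurs in $u^\infty$ or in $v^\infty$, and
\item[(2)] $|S_nF(x)|\leq\varepsilon n$ whenever $x_0\cdots x_{n-1}\in\mathcal A$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Fix $h'\in(h,h_F)$. Apply the ergodic theorem and the Shannon--McMillan--Breiman theorem to $\nu_0$. By Eq.~\ref{nu0}, for large $k$ there are at least $e^{kh'}$ words of length $k$ whose cylinders contain a point with $|S_kF|\leq\varepsilon k/2$. Turn each into a loop of length $n:=k+2n_0+1$ by adding $n_0+1$ symbols in front and $n_0$ behind. At most $2\ell$ of these loops violate (1), and we discard them. For large $k$, the remaining loops satisfy (2) and number at least $e^{nh}$. \hfill$\Box$

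\section{A coding}

Throughout this section, $(X,\mu,T)$ is a system that satisfies (C1) and (C2). We cut each orbit into blocks. On each block we write a word that records a generator, followed by a filler. Long blocks will be extremely rare, and their fillers will correct the errors left by the shorter ones.

We use the following generator theorems, which are valid for any system $(Y,\mu',T')$ and any finite set $\mathcal W$ with at least two elements. There is a measurable map $W:Y\to\mathcal W$ for which $y\mapsto(W(T'^iy))_{i\in\bbz}$ is injective on a conull set, provided that
\begin{enumerate}
\item[(G1)] $T'$ preserves a probability measure equivalent to $\mu'$, and its entropy is less than $\log|\mathcal W|$ (\cite{KriegerGen}); or
\item[(G2)] $T'$ preserves no probability measure equivalent to $\mu'$ (\cite{Krengel}; see also \cite{Hochman}).
\end{enumerate}

We also need a way to order the corrections. Let $(j_i)_{i\in\bbz}$ be positive integers, called \emph{levels}, with $\limsup_{i\to-\infty}j_i=\infty$. Let $i^-$ be the largest index below $i$ whose level exceeds $j_i$. The \emph{ancestors} of $i$ are $i,i^-,(i^-)^-,\ldots$. Equivalently, $i'\leq i$ is an ancestor of $i$ when $j_{i'}>j_k$ for all $k\in(i',i]$. The following properties are immediate.
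\begin{enumerate}
\item[(A1)] The ancestors of $i$ have distinct levels.
\item[(A2)] The index $i^-$ is an ancestor of $i-1$. If $i^-<k<i$, then $k^-\geq i^-$, and so $k-k^-<i-i^-$.
\item[(A3)] Any two indices have a common ancestor.
\end{enumerate}

\medskip
\noindent\textbf{The constants.} Let $h_0$ be the entropy in (C2), or $0$ if there is no equivalent invariant probability measure. Choose $h<h_F$ and $\eta\in(0,1)$ with $(1+3\eta)h_0<h$. Put $\varepsilon:=\delta\eta/8$, and take $n$ and $\mathcal A$ from Lemma \ref{letters}. We call the elements of $\mathcal A$ \emph{letters}.

Replacing $\mu$ by a multiple of $\sum_{k\in\bbz}e^{-\varepsilon|k|}\mu\circ T^k$, we may assume that $|\rho_\mu|\leq\varepsilon$. By (C1), there is $g_0$ such that
\[
f:=\rho_\mu+g_0\circ T-g_0
\]
takes values in $a+D$. Reducing $g_0$ modulo $D$, we may assume that $0\leq g_0\leq d$, where $d:=0$ if $D=\bbr$. Then
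\begin{equation}\label{slow}
|S_kf|\leq\varepsilon k+d\qquad(k\geq1).
\end{equation}

Put $R:=4n$. Choose integers $L_1<L_2<\cdots$ with $L_j\geq L(2^{-j})$ and $V(\kappa L_j)\leq2^{-j}$. Take $L_1$ so large that for all $L\geq L_1$,
\begin{equation}\label{large}
\delta L\geq2(V_0+2+d),\qquad\kappa L\geq R,\qquad\kappa^2L\geq\sqrt L+(R+1)\ell.
\end{equation}
Let $N$ be a multiple of $n$ with $\eta N\geq L_1+2$, and let $N':=N+\lceil\eta N\rceil$. Then $N'+1\leq(1+2\eta)N$. Let $\mathcal W$ be the set of concatenations of $N/n$ letters, so that $|\mathcal W|\geq e^{Nh}>1$.

\medskip
\noindent\textbf{The blocks.} For a set $E$ of positive measure, write $r_E$ for the first return time and $T_E$ for the induced transformation. There is a set $E$ for which $r_E$ is at least $N'^2$ and is essentially unbounded. To see this, start with a set $E'$ of positive measure whose first $N'^2$ iterates are disjoint. For each $j\geq1$, remove from it $\bigcup_{k=0}^jT^kC_j$, where $C_j$ has positive measure and is so small that this union has measure less than $2^{-j-1}\mu(E')$.

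Fix any infinite set $J$ of integers $k$ with $\mu(r_E=k)>0$. For $k\in J$, choose $A_k\subset\{x\in E:r_E(x)=k\}$ with
\begin{equation}\label{rare}
0<\mu(A_k)\leq e^{-k^2}.
\end{equation}
Suppose $T$ preserves a $\sigma$-finite measure $\nu$ equivalent to $\mu$. It is unique up to a scalar, and we normalise it if it is finite. In this case, we shrink the sets $A_k$ so that also $\sum_kk\,\nu(A_k)\leq\eta/(1+3\eta)$.

Every integer that is at least $N'^2$ is a sum of terms equal to $N'$ or $N'+1$. Fix one such ordered sum for each of these integers. For $x\in E\setminus\bigcup_kA_k$, use it to cut the orbit segment $x,Tx,\ldots,T^{r_E(x)-1}x$ into blocks. For $x\in\bigcup_kA_k$, leave this segment as a single block. Let $B$ be the set of first points of all blocks. Then $r_B=k$ on $A_k$, and $r_B\in\{N',N'+1\}$ on the rest of $B$.

\begin{lmma}\label{generator}
There is a measurable map $W:B\to\mathcal W$ such that $x\mapsto(W(T_B^ix))_{i\in\bbz}$ is injective on a conull subset of $B$.
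\end{lmma}
\textit{Proof.} By (G2), we may assume that $T_B$ has an equivalent finite invariant measure. Then $\nu$ exists and $\nu(B)<\infty$. Since
\[
\nu(X)=\int_Br_B\,d\nu\leq(1+2\eta)N\nu(B)+\frac{\eta}{1+3\eta},
\]
the measure $\nu$ is finite. So $\nu(X)=1$, and $1/\nu(B)\leq(1+3\eta)N$. By Abramov's formula, the entropy of $T_B$ is $h_0/\nu(B)<Nh\leq\log|\mathcal W|$. Now (G1) applies. \hfill$\Box$

\medskip
\noindent\textbf{The words.} Fix $x\in X$, and let $(b_i)_{i\in\bbz}$ list the set $\{k:T^kx\in B\}$ in increasing order, with $b_0\le0<b_1$. On the block $[b_{i-1},b_i)$ we shall write a loop $W_iQ_i$. Here $W_i:=W(T^{b_{i-1}}x)$, and $Q_i$ is a filler of length
\[
\lambda_i:=b_i-b_{i-1}-N\geq\eta N\geq L_1.
\]
Define the level $j_i$ by $L_{j_i}\leq\lambda_i<L_{j_i+1}$. Almost every backward orbit meets every $A_k$, so $\limsup_{i\to-\infty}j_i=\infty$. Set
\[
Z_i:=W_{i^-+1}Q_{i^-+1}\cdots W_iQ_i,\qquad t_i:=\sum_{b_{i^-}\leq k<b_i}f(T^kx).
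\]
We want to choose the fillers so that
\begin{equation}\label{rule}
|s(Z_i)-t_i|\leq2^{-j_i}.
\end{equation}

\begin{lmma}\label{tracking}
Let $i'$ be an ancestor of $i$. Suppose that fillers have been chosen for the indices in $(i',i]$ and that Eq.~\ref{rule} holds for these indices. If $y\in\Sigma$ carries $W_{i'+1}Q_{i'+1}\cdots W_iQ_i$ on $[b_{i'},b_i)$, then
\[
\Big|\sum_{b_{i'}\leq k<b_i}\big(F(\tau^ky)-f(T^kx)\big)\Big|\leq V_0+2.
\]
\end{lmma}
\textit{Proof.} The interval $[b_{i'},b_i)$ is the disjoint union of the intervals $[b_{l^-},b_l)$, where $l$ runs over the ancestors of $i$ with $l>i'$. On such an interval, $y$ carries $Z_l$.

If $l^->i'$, this copy of $Z_l$ is preceded in $y$ by $Q_{l^-}$, whereas in $Z_l^\infty$ it is preceded by $Q_l$. Both fillers have length at least $L_{j_l}$, so both end with $v^qu$ for $q=\lceil\kappa L_{j_l}\rceil$. By Eq.~\ref{past}, the sum of $F(\tau^ky)$ over the interval is within $V(\kappa L_{j_l})\leq2^{-j_l}$ of $s(Z_l)$. For the single $l$ with $l^-=i'$, it is within $V_0$ of $s(Z_l)$. By Eq.~\ref{rule} and (A1), the total error is at most $V_0+2\sum_{j\geq1}2^{-j}$. \hfill$\Box$

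We choose $Q_i$ by induction on $i-i^-$. By (A2), the fillers $Q_k$ with $i^-<k<i$ are already chosen. So $Z_i=zQ_i$ for a known loop $z$ that ends with $W_i$. Apply Lemma \ref{tracking} to the index $i-1$, its ancestor $i^-$ and the appropriate shift of $z^\infty$. The word $W_i$ contributes at most $\varepsilon N$ in absolute value to $s(z)$, and Eq.~\ref{slow} bounds the sum of $f$ over the last block. Hence, by Eq.~\ref{large},
\[
|s(z)-t_i|\leq V_0+2+\varepsilon N+\varepsilon(N+\lambda_i)+d\leq\Big(\frac12+\frac14+\frac18\Big)\delta\lambda_i.
\]
Also $t_i\in(|z|+\lambda_i)a+D$, as $f$ takes values in $a+D$. By Prop.~\ref{fill}, some filler of length $\lambda_i$ satisfies Eq.~\ref{rule}. Let $Q_i$ be the lexicographically first one.

Let $\pi(x)\in\Sigma$ be the resulting sequence. Each $Q_i$ is a Borel function of the finitely many block lengths, words $W_k$ and values of $f$ that belong to $[b_{i^-},b_i)$. The rule makes no reference to the position of the origin. So $\pi:X\to\Sigma$ is measurable, and $\pi\circ T=\tau\circ\pi$.

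\begin{ppsn}\label{injective}
The map $\pi$ is injective on a conull set.
\end{ppsn}
\textit{Proof.} Let $y:=\pi(x)$. Say that a word \emph{ends at} $k$ if $y$ carries it on an interval of the form $[k_0,k)$. Call $k$ a \emph{signal} if
\begin{enumerate}
\item[(i)] $v^Ru$ ends at $k$, and
\item[(ii)] there is no $p\geq R$ for which $u^p$ ends at a point of $[k-\kappa p,k]$.
\end{enumerate}
We claim that the signals are exactly the numbers $b_i$. Granting this, $y$ determines the blocks and the words $W_i$, and hence it determines $x$ by Lemma \ref{generator}.

Write $Q_i=u^{p_i}w_iv^{q_i}u$, where $p_i,q_i\geq\kappa\lambda_i\geq R$. This divides $y$ into pieces of four kinds: letters, $u$-pieces, $v$-pieces and the words $w_i$. Pieces of the first three kinds have length at most $n$.

Consider an occurrence of $u^p$, with $p\geq R$, that ends at $k'$. It contains no whole letter and no whole $v$-piece. Once the letters and $v$-pieces are removed, what remains of $y$ consists of the stretches $u^{p_i}w_i$ and the final $u$ of each filler. Our occurrence is longer than $2n+\ell$, so it meets one stretch $u^{p_i}w_i$ and extends at most into the two adjacent pieces. Hence $p\ell\leq\lambda_i+n\leq2\lambda_i$, which gives $p\leq\lambda_i$. Moreover,
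\[
b_{i-1}<k'\leq b_i-q_i\ell<b_i-\kappa p.
\]
So $[k',k'+\kappa p]$ contains no term of the sequence $(b_i)$. Thus every $b_i$ satisfies (ii), and it clearly satisfies (i).

Conversely, let $k$ be a signal. The occurrence of $v^R$ that ends at $k-\ell$ contains no whole letter and no whole $u$-piece. By the same reasoning, it meets a stretch $w_iv^{q_i}$ and lies within the surrounding $uw_iv^{q_i}u$. If it met $w_i$, then $u^{p_i}$ would end at a point $k'$ with
\[
0\leq k-k'\leq\sqrt{\lambda_i}+(R+1)\ell\leq\kappa^2\lambda_i\leq\kappa p_i,
\]
contrary to (ii). So it lies within $v^{q_i}u$, and it starts at some $k_0\le b_i-2\ell$. Let $c<\ell$ be the length of the longest common prefix of $u$ and $v$. Consider the least $k_1\geq k_0+\ell$ with $y_{k_1}\neq y_{k_1-\ell}$. The word $v^Ru$ shows that $k_1=k-\ell+c$, and the word $v^{q_i}u$ shows that $k_1=b_i-\ell+c$. Hence $k=b_i$. \hfill$\Box$

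\begin{ppsn}\label{conformal}
There is a probability measure $\mu'$ equivalent to $\mu$ with $\rho_{\mu'}=F\circ\pi$.
\end{ppsn}
\textit{Proof.} The function $\psi:=F\circ\pi-f$ is bounded. By Lemma \ref{tracking} and (A3), the sum of $\psi(T^kx)$ over any interval $[b_i,b_{i'})$ has absolute value at most $2V_0+4$. Therefore
\[
g_1(x):=-\limsup_{i\to\infty}S_{b_i}\psi(x)
\]
is finite, it is bounded on $B$, and $g_1\circ T-g_1=\psi$. With $g:=g_0+g_1$, we have
\[
F\circ\pi=\rho_\mu+g\circ T-g.
\]
The function $g$ is bounded on $B$, say by $C$. As $g\circ T^k+S_k\rho_\mu=g+S_k(F\circ\pi)$,
\[
\int_Xe^{-g}d\mu=\int_B\ \sum_{0\leq k<r_B}e^{-g\circ T^k-S_k\rho_\mu}\,d\mu\leq e^C\int_Br_B\,e^{\|F\|r_B}\,d\mu.
\]
The last integral is finite by Eq.~\ref{rare}, because $r_B\leq N'+1$ outside $\bigcup_kA_k$. By Eq.~\ref{change}, the normalisation of $e^{-g}\mu$ is the required measure. \hfill$\Box$

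\textit{Proof of Thm.~\ref{systems}.} The necessity of (C1) and (C2) follows from Lemma \ref{normal} and Prop.~\ref{entropy}. Conversely, $m:=\mu'\circ\pi^{-1}$ is conformal by Prop.~\ref{conformal}, and $\pi$ is an isomorphism onto $(\Sigma,m,\tau)$ by Prop.~\ref{injective}.

For $m$-almost every point, the distances between successive signals that exceed $N'+1$ form exactly the set $J$. Neither $N'$ nor the definition of a signal depends on $J$. So the continuum of choices of $J$ gives a continuum of measures $m$. \hfill$\Box$

\section{Examples of every admissible type}

We need three standard facts about the factor $\cM=L^\infty(X,\mu)\rtimes_T\bbz$ of a system.
\begin{enumerate}
\item[(F1)] The factors of systems are exactly the injective factors with separable predual that are not of type $I$. Only one of them is finite, and it arises exactly when $T$ has an equivalent invariant probability measure (\cite{Connes76}, \cite{KriegerFlow}, \cite{Haagerup}).
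\item[(F2)] For $\gamma>0$, we have $2\pi/\gamma\in\mathsf T(\cM)$ if and only if $\rho_\mu$ is cohomologous to a function with values in $\gamma\bbz$. The group $\mathsf T(\cM)$ is the group of $L^\infty$-eigenvalues of the flow of weights (\cite{Connes73}, \cite{HOO}).
\item[(F3)] Every properly ergodic flow is the flow of weights of an injective factor of type $III_0$ (\cite{KriegerFlow}).
\end{enumerate}

Condition (C1) depends on the transformation and not only on its factor. We shall arrange it by passing to a tower. The following lemma is well known for dense subgroups (see \cite{PS}); we need it for dense subsets.

\begin{lmma}\label{values}
Let $(Y,\mu_0,T_0)$ be a system, and let $\Delta\subset\bbr$ be countable and dense. Every measurable $\rho:Y\to\bbr$ is cohomologous to a function with values in $\Delta$.
\end{lmma}
\textit{Proof.} Enumerate $\Delta$, and fix an essentially unbounded measurable function $j:Y\to\{1,2,\ldots\}$. Given $y$, use the levels $j_i:=j(T_0^iy)$. By induction on $i-i^-$, let $f_i$ be the first element of $\Delta$ for which
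\[
\Big|\sum_{i^-<k\leq i}\big(f_k-\rho(T_0^ky)\big)\Big|\leq2^{-j_i}.
\]
Then $f(y):=f_0$ is measurable, and $f(T_0^iy)=f_i$. By (A1) and (A3), $|S_k(f-\rho)|\leq2$ for all $k$. So $g:=-\limsup_{k\to\infty}S_k(f-\rho)$ is finite, and $f-\rho=g\circ T_0-g$. \hfill$\Box$

\begin{ppsn}\label{tower}
Let $\cM$ be an injective factor with separable predual that is not of type $I$. If $\Gamma_F=\gamma\bbz$, assume that $2\pi/\gamma\in\mathsf T(\cM)$. Then $\cM$ is the factor of a system that satisfies (C1) and (C2).
\end{ppsn}
\textit{Proof.} Suppose $\cM$ is finite. Consider the rotation by $a$ on the closed subgroup of the compact group $\bbr/D$ generated by $a$. Let $T$ be its product with a measure preserving Bernoulli shift whose entropy lies in $(0,h_F)$. Then $T$ is ergodic and satisfies (C2), and its factor is $\cM$ by (F1). If $g$ is a real-valued Borel lift of the first coordinate, then $g\circ T-g$ takes values in $a+D$. This gives (C1).

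Suppose $\cM$ is infinite, and write it as the factor of a system $(Y,\mu_0,T_0)$. Condition (C2) is empty for every system with factor $\cM$. If $D=\bbr$, so is (C1). Let $D=d\bbz$, and put
\[
\Delta:=\{ka+t:\ k\geq1,\ t\in D\}.
\]
If $a/d$ is rational, then $\Delta=\Gamma_F$ is cyclic and (F2) applies. If $a/d$ is irrational, then $\Delta$ is dense and Lemma \ref{values} applies. In both cases, Eq.~\ref{change} gives a $\sigma$-finite measure $\mu_1$ equivalent to $\mu_0$ and a measurable $H:Y\to\{1,2,\ldots\}$ with $\rho_{\mu_1}(y)\in H(y)a+D$.

Let $T$ be the Kakutani tower of height $H$ over $T_0$, acting on $X:=\{(y,k):0\leq k<H(y)\}$. Let $\mu$ be the measure given by $e^{-ka}\mu_1$ on the $k$-th level. Then $\rho_\mu=a$ below the top of the tower, and at the top
\[
\rho_\mu(y,H(y)-1)=\rho_{\mu_1}(y)-(H(y)-1)a\in a+D.
\]
So (C1) holds for any probability measure equivalent to $\mu$. The corner of the factor $L^\infty(X,\mu)\rtimes_T\bbz$ given by the projection $1_{Y\times\{0\}}$ is $\cM$. This projection is infinite and the predual is separable, so the projection is equivalent to $1$. Hence the whole factor is isomorphic to $\cM$. \hfill$\Box$

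\textit{Proof of Thm.~\ref{main}.} Part (2) follows from Prop.~\ref{definite} and (K1)--(K3).

For (1), let $\cM$ be an infinite dimensional factor generated by an extremal KMS state. If it is of type $I_\infty$, then $\mathsf T(\cM)=\bbr$. Otherwise it is the factor of a system $(\Sigma,m,\tau)$ for which $\rho_m=F$ takes values in $a+D\subset\Gamma_F$. So the stated conditions are necessary, by (F1) and (F2).

Conversely, the factors that are not of type $I$ are covered by Prop.~\ref{tower}, Thm.~\ref{systems}, (K1) and (K3). For type $I_\infty$, let $x:=\cdots vvv\,uuu\cdots$. Then $S_kF(x)$ tends to $+\infty$ linearly as $|k|\to\infty$. Hence $\sum_ke^{-S_kF(x)}\delta_{\tau^kx}$ is a finite conformal measure on an infinite orbit. \hfill$\Box$

\textit{Proof of Corollary \ref{chi}.} The periodic sums of $\chi$ are the numbers $k_0-\theta k_1$, where $k_0$ and $k_1$ count the two symbols in a period. If $\theta$ is irrational, none of them vanishes and $\Gamma_\chi=\bbr$. This gives (1).

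Let $\theta=p/q$, so that $\Gamma_\chi=\frac1q\bbz$. A periodic sum vanishes exactly when $(k_0,k_1)=(kp,kq)$ for some $k$, and $(0^{kp}1^{kq})^\infty$ has least period $k(p+q)$. By (K2), this settles type $I_n$. The invariant $\mathsf T(\cM)$ equals $\bbr$ for semifinite factors, $\frac{2\pi}{\log\lambda}\bbz$ in type $III_\lambda$ with $0<\lambda<1$, and $\{0\}$ in type $III_1$. Now (2) follows from Thm.~\ref{main} and (F2). Finally, the flow under the constant ceiling $|\beta|/q$ over any system is properly ergodic and has the eigenvalue $2\pi q/\beta$. By (F3), type $III_0$ occurs. \hfill$\Box$

\section{Potentials with only type $I_\infty$ states}

We now work on $\Omega=\{0,1\}^{\bbz}$ and prove Thm.~\ref{counter}. For $\beta>0$, a conformal measure puts its mass near the low points of the paths $k\mapsto S_kF(x)$. We perturb the potential on a sequence of scales so that these low points cannot recur.

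A function or a set has \emph{radius} $r$ if it depends only on the coordinates in $[-r,r]$. The \emph{visits} of $x$ to a set $C$ are the integers $k$ with $\tau^kx\in C$. We call $C$ \emph{$M$-separated} if distinct visits of any point to $C$ are more than $M$ apart. Below, $c_0$ and $c_1$ are absolute constants.

The first lemma is a form of Krieger's marker lemma (\cite{KriegerMarker}). The bound on the radius comes from the colour reduction of Cole and Vishkin (\cite{CV}).

\begin{lmma}\label{marker}
Let $M\geq2$ be a power of $2$, and let $C\subset\Omega$ have radius $r\geq M$. Suppose that for $x\in C$ and $1\leq k\leq M$, the points $x$ and $\tau^kx$ differ somewhere on $[-r,r]$. Then there is an $M$-separated set $C'\subset C$ of radius $r+c_0M\log r$ such that every visit to $C$ is within $2M$ of a visit to $C'$.
\end{lmma}
\textit{Proof.} Put $C_{-1}:=C$. For $i=0,\ldots,\log_2M$, we construct a $2^i$-separated set $C_i\subset C_{i-1}$. Given $x$, join two of its visits to $C_{i-1}$ if they are at most $2^i$ apart. As $C_{i-1}$ is $2^{i-1}$-separated, only consecutive visits are joined. So the graph is a union of paths.

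Colour the vertex $k$ by the binary word $x_{k-r}\cdots x_{k+r}$. By hypothesis, neighbours have different colours. Now recolour each vertex by a pair: the first position at which its colour differs from that of its right neighbour, and its own bit at that position. A vertex with no right neighbour uses the first position of its colour. Neighbours still have different colours, since if they select the same position, their bits there differ. Write the new colours in binary and repeat this step once. There remain $O(\log r)$ colours.

Go through these colours in order, and accept a vertex unless one of its neighbours has been accepted already. The accepted vertices define $C_i$. This set is $2^i$-separated, and each visit to $C_{i-1}$ is within $2^i$ of a visit to $C_i$. Whether $k$ is accepted depends only on the visits to $C_{i-1}$ within distance $O(2^i\log r)$ of $k$ and on their initial colours. As $\sum_i2^i<2M$, the last of the sets $C_i$ has the required properties. \hfill$\Box$

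\begin{lmma}\label{perturb}
Let $M\geq2$ be a power of $2$, let $\eta>0$, and let $H:\Omega\to\bbr$ have radius $r\geq M$. There are a function $H'$ of radius $r+c_1M\log r$ with $\|H'-H\|\leq4\eta$, and an $M$-separated set $C'$, such that
\begin{equation}\label{descent}
\text{for every $x\notin C'$, there is $k\neq0$ with $S_kH'(x)\leq-\eta|k|$.}
\end{equation}
\end{lmma}
\textit{Proof.} We first deal with short periodic orbits. Put $H_1(x):=H(x)+2\eta$ if $x$ agrees on $[-M,M]$ with a point of period at most $M$ on whose orbit $H$ has non-negative mean. Put $H_1(x):=H(x)-2\eta$ otherwise. By the Fine--Wilf theorem, two points of period at most $M$ that agree on $[-M,M]$ are equal. Hence, if $\tau^ky=y$ with $1\leq k\leq M$, then $|S_kH_1(y)|\geq2\eta k$, and also $S_{-k}H_1(y)=-S_kH_1(y)$. So no such $y$ belongs to the set
\[
C:=\{x:S_kH_1(x)>-\eta|k|\text{ for }0<|k|\leq2M\}.
\]
This set has radius $r':=r+2M$. If $x$ and $\tau^kx$ agree on $[-r',r']$, where $1\leq k\leq M$, then $x$ agrees there with a point fixed by $\tau^k$, and so $x\notin C$. Thus Lemma \ref{marker} applies with $r'$ in place of $r$ and gives a set $C'\subset C$. Define
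\[
b(x):=2\eta\min\big(\{2M\}\cup\{|k|:\tau^kx\in C'\}\big),\qquad H':=H_1+b\circ\tau-b.
\]
Since $|b\circ\tau-b|\le2\eta$, the bounds on the norm and the radius hold.

Let $x\notin C'$. Suppose that $x$ visits $C'$ in $[-2M,2M]$, and let $k$ be a visit nearest to $0$. As $\tau^kx\in C$, we have $S_kH_1(x)=-S_{-k}H_1(\tau^kx)<\eta|k|$. Since $b(\tau^kx)-b(x)=-2\eta|k|$, we get $S_kH'(x)<-\eta|k|$.

If there is no such visit, then $x\notin C$ and $b(x)=4\eta M\geq b(\tau^kx)$ for all $k$. So $S_kH'(x)\leq S_kH_1(x)\leq-\eta|k|$ for some $k\neq0$. \hfill$\Box$

\textit{Proof of Thm.~\ref{counter}.} Let $F_0$ be locally constant, of radius $r_0$, and let $\varepsilon>0$. For $j\geq1$, put $\eta_j:=\varepsilon\,20^{-j}$, and let $M_j$ be the power of $2$ in $[j^220^j,2j^220^j)$. Apply Lemma \ref{perturb} to $(-1)^jF_{j-1}$ with the parameters $M_j$ and $\eta_j$. Call the resulting function $(-1)^jF_j$ and the resulting set $C_j'$. The functions $F_j$ converge uniformly to some $F$, with
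\[
\|F-F_0\|<\varepsilon\qquad\text{and}\qquad\|F-F_j\|\leq\eta_j/4.
\]

We claim that $F_j$ has radius $r_j:=Kj^320^j$ for a large constant $K\geq\max(r_0,40)$. Inductively, Lemma \ref{perturb} can be applied with $r=Kj^320^{j-1}$. It then gives the radius
\[
Kj^320^{j-1}+2c_1j^220^j\log(Kj^320^{j-1}),
\]
which is at most $r_j$ for all $j$ once $K$ is large. Hence $\var_nF\leq\eta_j$ for $r_j\leq n<r_{j+1}$, and this proves (1).

Let $m$ be an ergodic, $e^{-\beta F}$-conformal probability measure. We take $\beta>0$ and use even $j$. For $\beta<0$, the same argument applies to $-F$ and odd $j$. Since $\int e^{-\beta S_kF}dm=1$ for all $k\in\bbz$, the series $\sum_k(1+k^2)^{-1}e^{-\beta S_kF}$ converges almost everywhere. So for some $c>0$, the set
\[
Z:=\{x:S_kF(x)\geq-c\log(2+|k|)\text{ for all }k\in\bbz\}
\]
has positive measure. We show that every point has only finitely many visits to $Z$.

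For $x\in Z$ and even $j$, let $I:=\{k:S_kF_j(x)\leq-\eta_j|k|\}$. This set contains $0$. Every $k\in I$ satisfies $\frac34\eta_j|k|\leq c\log(2+|k|)$. Therefore $|k|\leq\ell_j:=c'j\,20^j$, where $c'$ depends only on $c$ and $\varepsilon$. Choose $k\in I$ that minimises $S_kF_j(x)$. Then $\tau^kx\in C_j'$. Otherwise, Eq.~\ref{descent} at $\tau^kx$ would give $k'\neq0$ with $k+k'\in I$ and $S_{k+k'}F_j(x)<S_kF_j(x)$.

So each visit to $Z$ is within $\ell_j$ of a visit to $C_j'$. As $C_j'$ is $M_j$-separated, the distance between two visits to $Z$ is either at most $2\ell_j$ or more than $M_j-2\ell_j$. There is an even $j_0$ such that $M_j-2\ell_j\geq2\ell_{j+2}$ for all even $j\geq j_0$. The distance then lies in none of the corresponding intervals $(2\ell_j,2\ell_{j+2}]$, and so it is at most $2\ell_{j_0}$.

Thus $Z$ has positive measure, but no point visits it infinitely often. So $m$ is not conservative. Being ergodic, it is carried by a single infinite orbit, and (2) follows from (K1) and (K3).

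Finally, let $\|F-\chi\|<\min(1,\theta)$. Then $F$ is positive on $\{x_0=0\}$ and negative on $\{x_0=1\}$, so it is indefinite. The $e^{-\beta F}$-conformal measure $\sum_ke^{-\beta S_kF(x)}\delta_{\tau^kx}$ is finite for $x=\cdots111000\cdots$ if $\beta>0$, and for $x=\cdots000111\cdots$ if $\beta<0$. For $\beta=0$, any invariant probability measure gives a KMS state. \hfill$\Box$

\end{document}
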